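\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bT}{\mathbf T}
\newcommand{\bH}{\mathbf H}
\newcommand{\cE}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\rR}{\mathrm R}
\newcommand{\rP}{\mathrm P}
\newcommand{\rW}{\mathrm W}
\newcommand{\rA}{\mathrm A}
\newcommand{\rS}{\mathrm S}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{Classification and Complete Integrability\\ of Relativistic Deformations of the Lattice KP Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

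\begin{abstract}
\noindent
Suris proved that the quadratic Poisson bracket of the lattice KP hierarchy remains invariant when the Lax matrix $T$ is replaced by $TF^{-1}$, where $F$ is the one-parameter matrix of Gibbons and Kupershmidt. We determine the constant matrices $F$ with this property. Up to a scalar factor they are exactly the cyclic bidiagonal ones, so each lattice site may carry its own relativistic parameter. All the resulting hierarchies are bi-Hamiltonian. We prove that they are completely integrable for every bracket of the Poisson pencil, for any number of fields and sites, and for both periodic and open-end boundary conditions. In the open-end case a complete set of integrals is given explicitly by corner minors of $T-wF$.
\end{abstract}

\section{Introduction}

The lattice KP hierarchy with $m+1$ fields \cite{K} consists of isospectral flows of the matrix
\begin{equation}\label{T}
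T=\cE+\sum_{j=0}^m\lambda^{-j}\sum_k a_k^{(j)}E_{k,k+j},\qquad
\cE=\lambda\sum_kE_{k+1,k},\qquad a^{(0)}_k=b_k .
\end{equation}
For $m=1$ this is the Toda hierarchy. It has a linear and a quadratic invariant Poisson bracket. Gibbons and Kupershmidt \cite{GK} obtained a relativistic version by passing to $TF^{-1}$ with $F=I-\alpha\cE$. The main result of Suris \cite[Theorems 13.1, 13.2]{S} says that the relativistic hierarchy is Hamiltonian with respect to the \emph{undeformed} quadratic bracket, and that this bracket is compatible with a deformed linear one.

This leaves two questions. Which matrices $F$ behave in this way? And do the resulting systems have enough integrals? Independent integrals are not counted in \cite{S}, where it is pointed out that for open ends the spectral invariants are in general too few. We prove the following, for a lattice of $N$ sites.

\begin{itemize}
\item Suris's theorem holds for every bidiagonal $F$, in particular for
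\begin{equation}\label{Falpha}
F_\alpha=I-\lambda\sum_k\alpha_kE_{k+1,k}
\end{equation}
with arbitrary constants $\alpha_k$. In the periodic case the brackets involved form a linear space of dimension $2N+1$ of compatible local Poisson brackets (Theorem~\ref{exist}).

\item This extension is the largest possible. In the periodic case with any fixed $m\ge3$, the spectral invariants of $TF^{-1}$ are in involution if and only if $F$ is bidiagonal up to a scalar factor. On $gl(N)$ exactly one further entry is allowed, the corner entry $F_{1N}$. Among triangular $F$ the converse holds on each phase space with $m\ge1$ (Theorem~\ref{class}).

\item For all $m$, $N$ and $\alpha_k$, the hierarchy is completely integrable with respect to every bracket of its pencil, with one and the same set of integrals. The periodic case is Theorem~\ref{per}. In the open-end case the integrals are the normalized coefficients of $m$ corner minors of $T-wF_\alpha$ (Theorem~\ref{open}).
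\end{itemize}

We comment on earlier work. Lax operators that are ratios of two difference operators were studied in \cite{BCRR,I2}, and the periodic case is closely related to the cluster integrable systems of \cite{GoK}. There both operators are dynamical and one lattice Poisson bracket is used. A bi-Hamiltonian structure for a first-order denominator, in the translation-invariant setting, was recently derived in \cite{QZ}. For $m=1$, site-dependent pencils $T-wF_\alpha$ are familiar from the theory of $R_I$ polynomials \cite{IM,VZ}. So we claim no novelty for the spectral problem itself. What is new, to our knowledge, is the converse theorem, the common quadratic bracket for all $\alpha_k$, and the completeness for the whole pencil, above all for open ends.

The nonrelativistic periodic lattice goes back to \cite{vMM}; for its Liouville integrability see \cite{LN}. Corner minors (``chops'') were introduced in \cite{DLNT} and used in \cite{EFS,GS} to prove integrability for full matrices and the linear bracket. Our open-end theorem extends this to every bandwidth, to the relativistic case and to the quadratic bracket. Shifting a quadratic bracket along one of its zeros is a known method \cite{OS}; in \cite{ST} it is applied to Sklyanin-type brackets on $gl(N)$, with the unit matrix as the shift.

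Section~\ref{s:not} fixes the notation. Section~\ref{s:ex} constructs the deformations, and Sections~\ref{s:ent}, \ref{s:cl} classify them. Sections~\ref{s:red}--\ref{s:open} treat complete integrability. Section~\ref{s:exa} illustrates the results for three fields, and Section~\ref{s:con} lists what remains open.

\section{Notations}\label{s:not}

\subsection{Algebras and phase spaces}

We work over $\C$ and assume $N\ge2$. For real $\alpha_k$ the integrals below are real rational functions, so the integrability theorems hold on the real phase spaces as well. ``Generic'' means on a nonempty Zariski open set.

In the \emph{open-end case} $\g=gl(N)$, $\lambda=1$, $\langle X,Y\rangle=\tr XY$, and $\g_p$ is spanned by the $E_{jk}$ with $j-k=p$. In the \emph{periodic case} subscripts are taken modulo $N$, the space $\g_p$ is spanned by the $\lambda^pE_{jk}$ with $j-k\equiv p$, $\g=\bigoplus_p\g_p$, and $\langle X,Y\rangle$ is the constant term of $\tr XY$. The symbols $\g_{\ge0}$, $\g_{>0}$, etc.\ have the obvious meaning, and $\rP_{\ge0}$, $\rP_0$, etc.\ are the corresponding projections. Elements of $\g_0\oplus\g_1$ are called \emph{bidiagonal}. The matrices \eqref{T} form the phase space
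\[
\bT_{m+1}=\cE+\ft,\qquad \ft=\g_0\oplus\g_{-1}\oplus\dots\oplus\g_{-m}.
\]
Here $m\ge1$, and $m\le N-1$ for open ends. Variables that do not occur in \eqref{T} are set to zero.

\subsection{Operators and brackets}

Put $s_{ik}=\sgn(i-k)$ for $1\le i,k\le N$, and
\begin{gather*}
\rR=\rP_{\ge0}-\rP_{<0},\qquad \rR_0=\rP_{>0}-\rP_{<0},\qquad
\rW(X)=\sum_{k,j}s_{kj}(\rP_0X)_{kk}E_{jj},\\
\rA_1=\rR_0+\rW,\qquad \rA_2=\rR_0-\rW,\qquad \rS=\rP_0-\rW,\qquad \rS^*=\rP_0+\rW .
\end{gather*}
The quadratic bracket is $\{\varphi,\psi\}(T)=\Pi_T(\nabla\varphi,\nabla\psi)$, where
\begin{equation}\label{Pi}
\begin{gathered}
\Pi_T(X,Y)=\langle TC_2-C_1T,Y\rangle,\\
2C_1=\rA_2(TX)+\rS^*(XT),\qquad 2C_2=\rA_1(XT)+\rS(TX).
\end{gathered}
\end{equation}
We use the known facts that \emph{$\Pi$ is a Poisson tensor and that each $\bT_{m+1}$ is a Poisson submanifold} (\cite{S93}, \cite[Theorem 9.1]{S}).

Two further properties are read off from \eqref{Pi}. First, $\Pi$ is preserved by $T\mapsto DTD'$ for invertible $D,D'\in\g_0$. Second, the coefficients of $\det T$ are Casimir functions. Indeed, if $X$ is the gradient of such a coefficient, then $TX=XT$ is a scalar matrix, and so is $C_1=C_2$.

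For $F\in\g$ let $[X,Y]^F=XFY-YFX$. The generalized linear bracket of \cite{S} has the tensor
\begin{equation}\label{PiF}
\Pi^F_T(X,Y)=\tfrac12\big\langle[\rR X,Y]^F+[X,\rR Y]^F,T\big\rangle .
\end{equation}

\begin{definition}
Let $F\in\g$, $\det F\not\equiv0$. We call $F$ \emph{involutive} on a Poisson submanifold of $(\g,\Pi)$ if all coefficients of
\[
Q(\lambda,w)=\det\big(T(\lambda)-wF(\lambda)\big)
\]
are in involution there.
\end{definition}

\section{$r$-matrix structures for a bidiagonal $F$}\label{s:ex}

The following identities are proved in \cite[Sect.~13]{S} for $F=I-\alpha\cE$. The same computation gives the general case.

\begin{lemma}\label{id}
For $F\in\g_0\oplus\g_1$ and $X\in\g$ there is a number $c$ such that
\[
\rA_2(FX)+\rS^*(XF)=F\,\rR(X)+cI,\qquad \rA_1(XF)+\rS(FX)=\rR(X)F+cI .
\]
\end{lemma}

\begin{proof}
The statement is linear in $F$, and for $F\in\g_0$ it is clear, with $c=0$. Let $F\in\g_1$, and let $X_{-1}$ be the $\g_{-1}$ component of $X$. The left-hand sides exceed $F\,\rR(X)$ and $\rR(X)F$ by the same matrix
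\[
FX_{-1}+X_{-1}F+\rW(X_{-1}F-FX_{-1}).
\]
If $X_{-1}F=\sum y_kE_{kk}$, then $FX_{-1}=\sum y_kE_{k+1,k+1}$. Now $\rW(E_{kk}-E_{k+1,k+1})=-E_{kk}-E_{k+1,k+1}$ for $k<N$, and $\rW(E_{NN}-E_{11})=2I-E_{NN}-E_{11}$. So this matrix is $2y_NI$, with $y_N=0$ for open ends.
\end{proof}

\begin{theorem}\label{exist}
Let $F=\sum f_kE_{kk}+\lambda\sum g_kE_{k+1,k}$ with arbitrary constants $f_k,g_k$.

a) We have $\Pi_F=0$ and $\Pi_{T+F}=\Pi_T+\Pi^F_T$. All tensors $t\Pi+\Pi^F$ are Poisson, and $\bT_{m+1}$ is a Poisson submanifold for each of them.

b) The coefficients of $Q$ are in involution with respect to both $\Pi$ and $\Pi^F$.

c) On $\bT_{m+1}$ the bracket $\Pi^F$ reads
\[
\{a_k^{(i)},a_l^{(j)}\}^F=\delta_{k,l+j}f_ka_l^{(i+j)}+\delta_{k,l+j+1}g_{k-1}a_l^{(i+j+1)}
-\delta_{l,k+i}f_la_k^{(i+j)}-\delta_{l,k+i+1}g_{l-1}a_k^{(i+j+1)} .
\]
\end{theorem}

\begin{proof}
a) Put
\[
B_{M,M'}(X,Y)=\langle\rA_1(XM)+\rS(MX),YM'\rangle-\langle\rA_2(MX)+\rS^*(XM),M'Y\rangle .
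\]
Then $2\Pi_M=B_{M,M}$. Since $\rA_1,\rA_2$ are skew-symmetric, $B_{M,M'}(X,Y)=-B_{M',M}(Y,X)$. Lemma~\ref{id} gives $B_{F,M'}(X,Y)=\langle[\rR X,Y]^F,M'\rangle$, which vanishes for $M'=F$. Expanding $B_{T+F,T+F}$ proves both formulas. For $t\ne0$, the tensor $t\Pi+\Pi^F$ is thus a multiple of a translate of $\Pi$, hence Poisson. The case $t=0$ follows by continuity.

If $T\in\bT_{m+1}$ and $t$ is small, then $T+tF$ lies in $D\bT_{m+1}$ for some invertible $D\in\g_0$. This is a Poisson submanifold with tangent space $\ft$. So the images of $\Pi_{T+tF}$ and $\Pi_T$ lie in $\ft$, and therefore so does the image of $\Pi^F_T$.

b) For fixed $w$, the coefficients of $\det(T-wF)$ are Casimir functions of $\Pi-w\Pi^F$, by a). The bracket of two such functions with $w\ne w'$ vanishes for two different members of the pencil, hence for $\Pi$ and $\Pi^F$. Now expand in $w$ and $w'$.

c) Insert $\nabla a_k^{(i)}=\lambda^iE_{k+i,k}\in\g_{\ge0}$ into \eqref{PiF}.
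\end{proof}

By c), the linear map $F\mapsto\Pi^F|_{\bT_{m+1}}$ is injective. So these brackets and $\Pi$ span a space of dimension $2N+1$ in the periodic case and $2N$ for open ends.

If $\rP_0(F)$ is invertible, we may assume $\rP_0(F)=I$. Indeed, $T\mapsto DTD'$ with $D=\diag(\delta_k)$, $D'=\diag(\delta_{k+1}^{-1})$ preserves $\bT_{m+1}$ and $\Pi$, and $\rP_0(cDFD')=I$ for suitable $\delta_k$ and $c$. A bidiagonal $F$ then takes the form \eqref{Falpha}. Put
\begin{equation}\label{h}
h_q=\tfrac1q\big\langle(TF^{-1})^q,I\big\rangle ,\qquad q\ge1 .
\end{equation}
In the periodic case $F^{-1}$ is expanded in nonnegative powers of $\lambda$. Only finitely many terms contribute, so $h_q$ is a sum of local polynomial densities. By Newton's formulas it is a polynomial in the coefficients of $Q$.

\begin{proposition}
Let $F=F_\alpha$ and $X_q=F^{-1}(TF^{-1})^q$. The flow of $h_q$ in the bracket $\Pi$ coincides with the flow of $h_{q+1}$ in the bracket $\Pi^F$, and reads
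\begin{equation}\label{Lax}
\dot T=T\,\rP_{\ge0}(X_q)\,F-F\,\rP_{\ge0}(X_q)\,T .
\end{equation}
\end{proposition}

\begin{proof}
We have $\nabla h_{q+1}=X_q$, $T\nabla h_q=FX_q$, $\nabla h_q\,T=X_qF$ and $TX_qF=FX_qT$. By \eqref{Pi} and Lemma~\ref{id}, the first flow is $\dot T=\frac12\big(T\,\rR(X_q)F-F\,\rR(X_q)T\big)$. The first term of \eqref{PiF} gives the same expression, and the second term vanishes for $X=X_q$. Finally, $\rR(X_q)=2\rP_{\ge0}(X_q)-X_q$.
\end{proof}

\section{The quadratic bracket in matrix entries}\label{s:ent}

In this section $1\le i,j,k,l\le N$. For open ends, substituting $X=E_{ji}$, $Y=E_{lk}$ in \eqref{Pi} gives
\begin{equation}\label{ent}
\begin{gathered}
2\{T_{ij},T_{kl}\}=(s_{jl}+s_{ik})T_{il}T_{kj}+\omega\,T_{ij}T_{kl},\\
\omega=s_{jl}+s_{ik}-s_{il}-s_{jk}+\delta_{il}-\delta_{jk}.
\end{gathered}
\end{equation}
In the periodic case write the entries of $T(\lambda)$ as $\lambda^{i-j}T_{ij}(z)$, where $z=\lambda^N$ and $T_{ij}(z)=\sum t_{ij}^{(n)}z^n$. The gradient of $t_{ij}^{(n)}$ is $\lambda^{j-i-nN}E_{ji}$, so
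\[
2\{t_{ij}^{(n)},t_{kl}^{(p)}\}=\sum_{a+b=n+p}\big[\sgn(j-l+(a-n)N)+\sgn(i-k+(a-p)N)\big]t_{il}^{(a)}t_{kj}^{(b)}+\omega\,t_{ij}^{(n)}t_{kl}^{(p)} .
\]
Multiply by $z^ny^p$ and sum, using $\sum_u x^u(\sgn u+\sgn(e-u))=(1+x)(1-x^e)/(1-x)$ with $x=y/z$, $u=a-n$, $e=a-b$. With $\theta=(z+y)/(z-y)$ we get
\begin{equation}\label{entz}
2\{T_{ij}(z),T_{kl}(y)\}=(\theta+s_{jl})T_{il}(z)T_{kj}(y)-(\theta-s_{ik})T_{il}(y)T_{kj}(z)+\omega\,T_{ij}(z)T_{kl}(y).
\end{equation}

Both classification problems will be reduced to one system of equations for a pair of matrices $F,G\in gl(N)$:
\begin{equation}\label{E}
\{T_{ij},T_{kl}\}\big|_{T=F}=F_{il}G_{kj}-G_{il}F_{kj}\qquad\text{for all }i,j,k,l .
\end{equation}
Here the bracket is \eqref{ent}. Letting $y\to z$ in \eqref{entz}, we obtain at once:

\begin{lemma}\label{limit}
If the right-hand side of \eqref{entz} vanishes identically at a loop $F$, then for each $z\ne0$ the matrices $F(z)=(F_{ij}(z))$ and $G=zF'(z)$ satisfy \eqref{E}.
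\end{lemma}

\begin{proposition}\label{key}
Let $F$ be invertible and let $F,G$ satisfy \eqref{E}. Then $F_{ij}=0$ unless $i-j\in\{0,1\}$ or $(i,j)=(1,N)$, and $G-F_{1N}E_{1N}$ is a multiple of $F$.
\end{proposition}

\begin{proof}
Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise. For $i<k$ and $j<l$, the system \eqref{E} reads
\begin{align}
F_{ij}G_{il}-G_{ij}F_{il}&=(1-[j<i\le l])F_{ij}F_{il},\label{row}\\
G_{ij}F_{kj}-F_{ij}G_{kj}&=(1-[i\le j<k])F_{ij}F_{kj},\label{col}\\
G_{il}F_{kj}-F_{il}G_{kj}&=F_{il}F_{kj}+\varepsilon F_{ij}F_{kl}, &\varepsilon&=[l<i]+[k\le j],\label{anti}\\
F_{ij}G_{kl}-G_{ij}F_{kl}&=\varepsilon'F_{il}F_{kj}, &\varepsilon'&=[i\le j]-[k\le l],\label{dia}
\end{align}
where $i$ is arbitrary in \eqref{row} and $j$ is arbitrary in \eqref{col}.

\emph{Step 1.} Each row of $F$ has a nonzero entry. So \eqref{row} shows that $G$ vanishes outside the support of $F$. On the support put $\rho_{ij}=G_{ij}/F_{ij}$. A row of $F$ has at most two nonzero entries. Indeed, three entries in columns $j<l<n$ would give, by \eqref{row}, both $\rho_{in}-\rho_{ij}=1-[j<i\le n]$ and $\rho_{in}-\rho_{ij}=2-[j<i\le n]$.

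\emph{Step 2: the terms $\varepsilon F_{ij}F_{kl}$ and $\varepsilon'F_{il}F_{kj}$ always vanish.} Suppose one of them does not. By Step~1 and \eqref{anti} or \eqref{dia}, all four entries $F_{ij},F_{il},F_{kj},F_{kl}$ are then nonzero. From \eqref{row} and \eqref{col},
\[
\rho_{il}-\rho_{kj}=2-[j<i\le l]-[i\le j<k],\qquad \rho_{kl}-\rho_{ij}=[i\le j<k]-[j<k\le l]=\varepsilon' .
\]
If $\varepsilon\neq0$, then $\varepsilon=1$, the first difference is $2$, and \eqref{anti} gives $F_{ij}F_{kl}=F_{il}F_{kj}$. If $\varepsilon'\ne0$, then \eqref{dia} gives the same equality. Rows $i$ and $k$ have no other nonzero entries, so they are proportional. This contradicts invertibility.

Thus \eqref{anti} and \eqref{dia} reduce to the following rule.
\begin{quote}
$(*)$ Take two points of the support in different rows and columns. If one lies above and to the right of the other, its $\rho$ is larger by $1$. Otherwise the two values of $\rho$ are equal.
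\end{quote}

\emph{Step 3.} Choose a permutation $\sigma$ with all $F_{i,\sigma(i)}\ne0$. By $(*)$, $\rho_{i,\sigma(i)}-\rho_{k,\sigma(k)}=[\sigma(i)>\sigma(k)]$ for $i<k$. Hence $\sigma$ has at most one descent, and all values before it exceed all values after it. So $\sigma(i)\equiv i+t \pmod N$ with $0\le t<N$. If $1\le t\le N-2$, the points $(1,1+t)$ and $(2,2+t)$ violate Step~2. Two cases remain. In each we may add a multiple of $F$ to $G$, that is, a constant to $\rho$.

Let $t=0$, and normalize $\rho_{kk}=0$. A point $(i,j)$ of the support with $i<j$ has $\rho=1$, by \eqref{row}. Comparing it by $(*)$ with $(1,1)$ and $(N,N)$ forces $(i,j)=(1,N)$. A point with $i>j$ has $\rho=0$, and comparing it with $(j+1,j+1)$ forces $i=j+1$.

Let $t=N-1$, and normalize $\rho_{k+1,k}=0$, $\rho_{1N}=1$. A point with $j<i-1$ would have $\rho=-1$ by \eqref{row}, contradicting $(*)$ applied to $(1,N)$. A point $(i,j)\ne(1,N)$ with $j\ge i$ has $\rho=0$ by \eqref{row}, and comparing it with $(i+1,i)$ excludes $j>i$.

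In both cases the support is as claimed, and $G=F_{1N}E_{1N}$ after the normalization.
\end{proof}

\section{Classification of the deformations}\label{s:cl}

\begin{theorem}\label{class}
Let $F\in\g$, $\det F\not\equiv0$.

a) In the periodic case fix $m\ge3$. Then $F$ is involutive on $\bT_{m+1}$ if and only if $F=p(\lambda^N)F_0$, where $p$ is a scalar Laurent polynomial and $F_0\in\g_0\oplus\g_1$.

b) In the open-end case, $F$ is involutive on $gl(N)$ if and only if $F\in\g_0\oplus\g_1\oplus\C E_{1N}$.

c) Fix $m\ge1$, and let $F\in\g_{\ge0}$ with $\rP_0(F)$ invertible. Then $F$ is involutive on $\bT_{m+1}$ if and only if it has the form given in a) in the periodic case, and is bidiagonal in the open-end case.
\end{theorem}

\begin{proof}
Sufficiency in a) and c) is Theorem~\ref{exist}b), because the factor $p$ only replaces $w$ by $wp(\lambda^N)$ in $Q$.

\emph{Proof of b).} Let $w\ne w'$ be simple roots of $Q$. Let $u,v$ be right and left null vectors of $T-wF$, and $u',v'$ those of $T-w'F$. Then
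\begin{equation}\label{bio}
v^\top Fu'=v'^\top Fu=0 .
\end{equation}
The gradients of $w$ and $w'$ are nonzero multiples of $X=uv^\top$ and $Y=u'v'^\top$. We have $TX=wFX$, $XT=wXF$, and similarly for $Y$. Hence
\begin{equation}\label{ww}
\Pi_T(X,Y)=ww'\,\Pi_F(X,Y)=ww'\sum v_iu_jv'_ku'_l\,\{T_{ij},T_{kl}\}\big|_{T=F}.
\end{equation}

Let $F=F_0+fE_{1N}$ with bidiagonal $F_0$. The loop with $F(z)=F_0+zfE_{1N}$ lies in the periodic $\g_0\oplus\g_1$. So Theorem~\ref{exist}a) and Lemma~\ref{limit} at $z=1$ give \eqref{E}. Then \eqref{ww} vanishes by \eqref{bio}, and $F$ is involutive.

Conversely, let $F$ be involutive. Take vectors satisfying \eqref{bio} with $v^\top Fu\ne0$, $v'^\top Fu'\ne0$. After normalization, $uv^\top F$ and $u'v'^\top F$ are idempotents with zero products. They are therefore spectral projections of some invertible matrix $F^{-1}T$ with simple spectrum. So the sum in \eqref{ww} vanishes. The two inequalities can be dropped, since \eqref{bio} defines a product of two irreducible quadrics.

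That sum is a skew-symmetric bilinear form in the matrices $(v_iu'_l)$ and $(v'_ku_j)$. By \eqref{bio}, these run independently over the rank one elements of the hyperplane $\{P:\sum F_{il}P_{il}=0\}$, and such elements span the hyperplane. A skew-symmetric form vanishing on the kernel of the functional $F$ has the form $F\wedge G$. This is \eqref{E}, and Proposition~\ref{key} applies.

\emph{Necessity in a).} Since $\bT_4$ is a Poisson submanifold of $\bT_{m+1}$, we may take $m=3$. The idea is to prescribe eigenvectors freely at two values $\lambda,\mu$ with $\lambda^N\ne\mu^N$. Given the data $(\lambda,\mu,w,w',u,v,u',v')$, consider the system
\begin{equation}\label{sys}
\begin{aligned}
T(\lambda)u&=wF(\lambda)u, & v^\top T(\lambda)&=wv^\top F(\lambda),\\
T(\mu)u'&=w'F(\mu)u', & v'^\top T(\mu)&=w'v'^\top F(\mu).
\end{aligned}
\end{equation}
It consists of $4N$ inhomogeneous linear equations for the $4N$ coordinates of $T\in\bT_4$. In the first line, $v^\top$ times the first equation equals the second equation times $u$, and likewise in the second line. So the system is solvable whenever its linear part has rank $4N-2$.

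This is the case when $u=v=u'=v'=(1,\dots,1)^\top$. The homogeneous system then splits into Fourier modes $a_k^{(j)}=c_j\zeta^k$, $\zeta^N=1$. It says that $\sum_{j=0}^3c_jx^{-j}$ vanishes at $x=\lambda,\mu,\zeta\lambda,\zeta\mu$. For $\zeta\ne1$ these four points are distinct, so all $c_j=0$. For $\zeta=1$ there are two independent solutions.

For these vectors and $w=w'=0$, a solution of \eqref{sys} is $b_k=-\lambda-\mu$, $a_k^{(1)}=\lambda\mu$, $a_k^{(2)}=a_k^{(3)}=0$. The eigenvalues of the circulant matrices $T(\lambda)$, $T(\mu)$ are the values of $(x-\lambda)(x-\mu)/x$ at $x=\zeta\lambda$ and $x=\zeta\mu$. So both have corank one. Therefore, for all nearby data, \eqref{sys} has a nearby solution for which $T(\lambda)-wF(\lambda)$ and $T(\mu)-w'F(\mu)$ have corank exactly one.

At such a point, the differentials of $Q(\lambda,w)$ and $Q(\mu,w')$ are nonzero multiples of those of $\ell=v^\top T(\lambda)u$ and $\ell'=v'^\top T(\mu)u'$. So $\{\ell,\ell'\}(T)=0$. Each summand of $\omega$ depends on one of $i,j$ and one of $k,l$. Hence \eqref{entz} shows that $\{\ell,\ell'\}(T)$ is bilinear in the two pairs $(T(\lambda)u,\,v^\top T(\lambda))$ and $(T(\mu)u',\,v'^\top T(\mu))$, and does not otherwise depend on $T$. By \eqref{sys} it equals $ww'\{\ell,\ell'\}(F)$. The data fill an open set, so the right-hand side of \eqref{entz} vanishes identically at $F$.

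Now apply Lemma~\ref{limit} and Proposition~\ref{key} at each $z$ with $\det F(z)\ne0$. Let $\tilde F(z)$ be $F(z)$ with the entry $(1,N)$ divided by $z$. Then $\tilde F$ is supported on the diagonal, the subdiagonal and the corner, and $z\tilde F'(z)$ is proportional to $\tilde F(z)$. So the ratios of the entries of $\tilde F$ are constant, which is the claim.

\emph{Necessity in c).} We may take $m=1$ and $\rP_0(F)=I$. Write $a_k=a_k^{(1)}$. In the periodic case, divide $F$ by the scalar $\frac1N\tr F$. The result is a power series in $\lambda$ whose components of positive degree are traceless. Its functions \eqref{h} are still polynomials in the coefficients of the original $Q$, so they are in involution. Suppose that now
\[
F=F_\alpha+Y+(\text{terms of degree}>n),\qquad 0\ne Y=\lambda^n\sum y_kE_{k+n,k},\quad n\ge2 .
\]
Give $b_k$ weight $1$ and $a_k$ weight $2$. Weights add under the bracket. Then $h_1$ is the same as for $F_\alpha$, namely $\sum b_k+\sum\alpha_ka_k$. The function $h_q$ differs from that for $F_\alpha$ by $-\langle T^q,Y\rangle$, of weight $q+n$, plus terms of higher weight. By Theorem~\ref{exist}b), the lowest weight part of $\{h_1,h_q\}=0$ says that $\langle T^q,Y\rangle$ is conserved by the flow of $\sum b_k$. This is the Toda flow
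\[
\dot b_k=a_k-a_{k-1},\qquad \dot a_k=a_k(b_{k+1}-b_k).
\]
For $q=n$ we get $\sum y_k\,a_k\cdots a_{k+n-1}(b_{k+n}-b_k)=0$. If $N\nmid n$, which is always so for open ends, the monomials in the $a$'s are distinct, and $Y=0$. If $N\mid n$, take $q=n+1$:
\[
\langle T^{n+1},Y\rangle=(a_1\cdots a_N)^{n/N}\sum_k y_k\Big(b_k+\frac nN\sum_l b_l\Big).
\]
Since $\prod a_k$ and $\sum b_l$ are conserved, so is $\sum y_kb_k$. Hence all $y_k$ are equal, and $\tr Y=0$ gives $Y=0$. This contradiction shows that $F=F_\alpha$.
\end{proof}

For open ends, the corner entry allowed in b) changes $Q$ on $\bT_{m+1}$ only by a polynomial independent of $T$. So it gives no further flows on these phase spaces.

\section{Complete integrability: reduction to $\alpha=0$}\label{s:red}

From now on $F=F_\alpha$, and \emph{the pencil} is the set of nonzero linear combinations of $\Pi$ and $\Pi^F$ on $\bT_{m+1}$. If a bracket has generic corank $\kappa$ and admits $n$ independent functions in involution, then
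\begin{equation}\label{ineq}
2n\le\dim\bT_{m+1}+\kappa .
\end{equation}
The functions form a \emph{complete} set if equality holds.

Consider the linear map $\sigma_t:M(\lambda)\mapsto tM(\lambda/t)$, $t\ne0$. It multiplies $\g_p$ by $t^{1-p}$, which defines it for open ends as well. It preserves $\bT_{m+1}$ and $\Pi$, and
\begin{equation}\label{scale}
\sigma_t(T-wF_{t\alpha})=\sigma_t(T)-twF_\alpha .
\end{equation}
So $\sigma_t$ identifies the system with parameters $\alpha_k$ with the one with parameters $t\alpha_k$.

\begin{lemma}\label{rank}
The generic corank of each bracket of the pencil is at most that of $\Pi^I$.
\end{lemma}

\begin{proof}
By \eqref{scale} and Theorem~\ref{exist}a), $\sigma_t$ carries $\Pi^{F_{t\alpha}}+tc\,\Pi$ to $t(\Pi^{F_\alpha}+c\,\Pi)$. Let $t\to0$ and use the semicontinuity of rank. The remaining bracket $\Pi$ has the same generic rank as $\Pi^I+\Pi$, because $T\mapsto T+I$ preserves $\bT_{m+1}$.
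\end{proof}

We identify covectors on $\bT_{m+1}$ with elements of $\g_0\oplus\dots\oplus\g_m$. For such $X,Y$ we have $\Pi^I_T(X,Y)=\langle[T,X],Y\rangle$. In particular, for $J\in\g_{-m}$,
\begin{equation}\label{ker}
\ker\Pi^I_{\cE+J}=\bigoplus_{j=0}^m\{X\in\g_j:[J,X]=0\}.
\end{equation}

We shall also need a way to bound codimensions.

\begin{lemma}\label{codim}
Let a matrix $M$ depend affinely on parameters, and let $Z$ be the set where $M$ has a given rank, within an open set of parameters. Suppose that at each point of $Z$ the variations $\delta M$ induce at least $c$ independent bilinear forms $v^\top\delta M\,u$ on the left and right null spaces. Then $Z$ has codimension at least $c$.
\end{lemma}

\begin{proof}
Along a smooth curve in $Z$, a null vector $u$ extends smoothly. Differentiating $Mu=0$ gives $v^\top\delta M\,u=0$. So the tangent space at a smooth point of $Z$ has codimension at least $c$.
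\end{proof}

\section{Complete integrability: the periodic case}\label{s:per}

\begin{theorem}\label{per}
For all $N\ge2$, $m\ge1$ and $\alpha_1,\dots,\alpha_N$, each bracket of the pencil has generic corank $m+\nu$, where $\nu=\gcd(m,N)$. The polynomials
\[
H_{p,n}=\big\langle\lambda^{nN}(TF^{-1})^p,I\big\rangle,\qquad 1\le p\le N,\quad 0\le nN\le mp,
\]
form a complete set in involution for each of these brackets.
\end{theorem}

\begin{proof}
Involutivity follows from Theorem~\ref{exist}b). The number of the functions is
\[
\sum_{p=1}^N\big(\lfloor mp/N\rfloor+1\big)=\tfrac12\big((m+1)N+m+\nu\big).
\]
Independence for $\alpha=0$ implies independence for $t\alpha$ with small $t$, and then for $\alpha$ by \eqref{scale}. In view of \eqref{ineq} and Lemma~\ref{rank}, it suffices to treat $\alpha=0$ and to prove independence and the bound $m+\nu$ for the corank of $\Pi^I$.

Let $J$ be the $\g_{-m}$ component of a generic $T$. The products of the $a_k^{(m)}$ over the residue classes modulo $\nu$ are nonzero and distinct. So $J(\lambda)$, a weighted permutation matrix with $\nu$ cycles of equal length, has simple spectrum.

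\emph{Corank.} The matrix $\lambda^j\sum x_kE_{k+j,k}$ commutes with $J$ if and only if $a^{(m)}_{k+j}x_{k+m}=a^{(m)}_kx_k$. On each residue class modulo $\nu$, this has a one-dimensional solution space if $\nu\mid j$, and only the zero solution otherwise. By \eqref{ker} the corank at $\cE+J$ is $\nu(m/\nu+1)=m+\nu$.

\emph{Regularity.} We claim that for generic $T$ all eigenspaces of $T(\lambda)$, for all $\lambda\ne0$, are one-dimensional. Fix $\lambda,w$ and suppose that $T(\lambda)-wI$ has corank $c\ge2$. If a right null vector has $u_k=\dots=u_{k+m}=0$, then row $k$ gives $u_{k-1}=0$, and inductively $u=0$. So the variations of $a_k^{(0)},\dots,a_k^{(m)}$ produce the products of $v_k$ with all linear forms in $u$. At least two of the $v_k$ are independent on the left null space. By Lemma~\ref{codim}, these $T$ have codimension at least $2c\ge4$. As $(\lambda,w)$ has only two parameters, the claim follows.

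Consequently, for generic $T$, every element of $\g$ commuting with $T$ is uniquely of the form $\sum_{q=0}^{N-1}y_q(\lambda)T^q$ with Laurent polynomials $y_q$. By uniqueness and the grading condition defining $\g$, the $y_q$ depend only on $z=\lambda^N$. So the elements $z^nT^q$, $0\le q<N$, form a basis of the centralizer of $T$.

Their top components $z^n\cE^q$ have distinct degrees $nN+q$. Their bottom components $z^nJ^q$, of degrees $nN-mq$, are linearly independent because $J$ has simple spectrum. Hence a combination of them lying in $\g_{<0}$ involves only $n<0$, and one lying in $\g_{>m}$ involves only $nN>m(q+1)$.

\emph{Independence.} We have $\nabla H_{q+1,n}=(q+1)z^nT^q$. A relation among the differentials on $\bT_{m+1}$ gives a combination $Y$ of the $z^nT^q$ with $0\le nN\le m(q+1)$ such that $Y=Y_-+Y_+$, with $Y_-\in\g_{<0}$ and $Y_+\in\g_{>m}$. Since $[T,Y_-]\in\g_{\le0}$ and $[T,Y_+]\in\g_{>0}$, both $Y_\pm$ commute with $T$. By the previous paragraph, they involve none of the basis elements allowed in $Y$. So the relation is trivial.
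\end{proof}

\section{Complete integrability: the open-end case}\label{s:open}

Let $\Delta_k(M)$ be the minor of $M$ in rows $1,\dots,N-k$ and columns $k+1,\dots,N$. Multiplying $M$ on either side by an invertible lower triangular matrix multiplies $\Delta_k$ by a product of diagonal entries of that matrix.

Write $N=sm+r$ with $1\le r\le m$, so that $s\ge1$. For $0\le k\le m$ put
\[
d_k=N-ks-\min(k,r)-\mu_k,\qquad
\mu_k=\begin{cases}\min(k,r-k),&k\le r,\\ \min(k-r,m-k),&k\ge r.\end{cases}
\]

\begin{theorem}\label{open}
Let $1\le m\le N-1$, and let $\alpha_1,\dots,\alpha_{N-1}$ be arbitrary. Each bracket of the pencil has generic corank
\[
\kappa=\lceil r/2\rceil+\lceil(m-r)/2\rceil .
\]
For generic $T\in\bT_{m+1}$ and $0\le k\le m-1$,
\[
\Delta_k(T-wF)=\Lambda_k\big(w^{d_k}+I_{k,1}w^{d_k-1}+\dots+I_{k,d_k}\big),\qquad\Lambda_k\ne0 .
\]
The rational functions $I_{k,j}$ form a complete set in involution for each bracket of the pencil. The $h_q$ are polynomials in the $I_{0,j}$, so all $I_{k,j}$ are integrals of the flows \eqref{Lax}.
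\end{theorem}

We first study the minors on the larger space $\bH=\g_{\ge-m}$, where all entries below the diagonal are free. Let $e_k$ be the degree in $w$ of $\Delta_k(L-wI)$ for generic $L\in\bH$.

\begin{lemma}\label{deg}
We have $e_k\ge d_k$, and $2\sum_{k=0}^{m-1}d_k=\dim\bT_{m+1}+\kappa$.
\end{lemma}

\begin{proof}
Consider $k$ disjoint increasing paths in $\{1,\dots,N\}$, with steps at most $m$, leading from $\{1,\dots,k\}$ to $\{N-k+1,\dots,N\}$. Paths with one vertex are allowed. Such a system gives a term of $\Delta_k(L-wI)$: take $L_{ij}$ for each step $i\to j$, and $-w$ for each vertex not visited. Since the entries of $L$ are independent, this term does not cancel. So we need a system missing $d_k$ vertices.

For $1\le i\le m$ let $C_i=\{i,i+m,\dots\}\cap[1,N]$. It has $s+1$ elements for $i\le r$ and $s$ elements for $i>r$. Put $i^*=r+1-i$ for $i\le r$ and $i^*=m+r+1-i$ for $i>r$. Then $C_{i^*}$ ends at $N+1-i$, and $|C_{i^*}|=|C_i|$. For each $i\le k$ take the path $C_i$ if $i^*\le k$, and the path $\{i\}\cup C_{i^*}$ if $i^*>k$. These paths are disjoint and have the required endpoints. The second alternative occurs $\mu_k$ times, so $ks+\min(k,r)+\mu_k$ vertices are visited.

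Next, put $r'=m-r$. We have $d_m=0$ and $\sum\mu_k=\lfloor r^2/4\rfloor+\lfloor r'^2/4\rfloor$. Summation gives
\[
2\sum d_k=(m+1)N-rr'-2\lfloor r^2/4\rfloor-2\lfloor r'^2/4\rfloor .
\]
Subtract $\dim\bT_{m+1}=(m+1)N-m(m+1)/2$, and use $r(r+1)/2-2\lfloor r^2/4\rfloor=\lceil r/2\rceil$ for $r$ and for $r'$.
\end{proof}

The next lemma rests on the pole placement argument of control theory.

\begin{lemma}\label{indep}
Divide each $\Delta_k(L-wI)$, $0\le k<m$, by the coefficient of $w^{e_k}$. The remaining $\sum e_k$ coefficients are independent functions on $\bH$. Their restrictions to $\bT_{m+1}$ are generically defined and independent.
\end{lemma}

\begin{proof}
Fix $k$. Let $M(w)=M_0-wM_1$ be the submatrix of $L-wI$ in rows $1,\dots,N-k-1$ and columns $k+1,\dots,N$. It has one more column than rows.

\emph{For generic $L$, the matrix $M(w)$ has full rank for every $w\in\C$.} We work on the open set where all $L_{i,i+m}\ne0$. Suppose the rank of $M(0)$ is not full. Then the right null space has dimension at least two, and some left null vector has a component $v_i\ne0$. If a right null vector vanishes in all columns up to $i+m$, then the rows $i+1,\dots,N-m$ show successively that it vanishes entirely. These rows belong to $M$ because $k<m$. So the free entries of row $i$ give at least two independent forms $v_iu_j$. By Lemma~\ref{codim} such $L$ have codimension at least two. Their translates by multiples of $I$ have codimension at least one, as required.

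For generic $L$, let $C(w)=c_0+c_1w+\dots+c_ew^e$, $c_e\neq0$, be the vector of signed maximal minors of $M(w)$. It spans $\ker M(w)$ and never vanishes. Hence every polynomial null vector of $M(w)$ is a polynomial multiple of $C$.

\emph{The vectors $c_0,\dots,c_e$ are linearly independent.} This is Kronecker's lemma on singular pencils, and we recall the proof. Let $V$ be their span. From $M_0c_0=0$, $M_0c_i=M_1c_{i-1}$, $M_1c_e=0$ we get $M_0V=M_1V$, a space of dimension $\dim V-1$. The maximal minors of $M(w):V\to M_0V$ give a nonzero polynomial null vector of degree at most $\dim V-1$. So $e\le\dim V-1$.

Thus the components of $C(w)$ span all polynomials of degree at most $e$. Up to sign, $\Delta_k(L-wI)$ is the product of its last row with $C(w)$, so $e_k\le e+1$. All entries of row $N-k$ of $L$ are free in $\bH$. By varying them we can add to $\Delta_k(L-wI)$ any polynomial of degree less than $e_k$, and this does not change $\Delta_l$ for $l>k$. So the Jacobian contains a block triangular submatrix with surjective diagonal blocks. This proves independence on $\bH$.

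Finally, consider the map $(U,T)\mapsto UTU^{-1}\in\bH$, with $U$ lower triangular and $T\in\bT_{m+1}$. It is a submersion, because $\bH=\g_{>0}\oplus\ft$ and $[\g_j,\cE]=\g_{j+1}$ for $j\ge0$. So its image contains generic points of $\bH$. The normalized coefficients do not depend on $U$, which proves the last assertion.
\end{proof}

\begin{lemma}\label{cork}
The generic corank of $\Pi^I$ on $\bT_{m+1}$ is at most $\kappa$.
\end{lemma}

\begin{proof}
Take $J=\sum E_{k,k+m}$ in \eqref{ker}. For $X\in\g_j$ put $x_p=X_{p,p-j}$, with $x_p=0$ for $p\le j$ and for $p>N$. Then $[J,X]=0$ says that $x_p$ is $m$-periodic on $[1,N+j]$. So the free parameters are the $x_p$ with $j<p\le m$ and $p\notin[r+1,r+j]$. It follows that the kernel $K$ at $\cE+J$ consists of the block diagonal matrices
\[
\diag(Y,Y',Y,\dots,Y',Y),
\]
with $Y$ and $Y'$ lower triangular of sizes $r$ and $m-r$.

We now use the argument behind Vinberg's inequality for the index of a Lie algebra. For $T_1\in\ft$ and small $\epsilon\ne0$, the Schur complement shows that the corank at $\cE+J+\epsilon T_1$ is at most the corank of the form $\langle T_1,[\cdot,\cdot]\rangle$ on $K$. Let $T_1$ be a generic upper triangular matrix supported in the first two blocks. The generic coadjoint orbit of the group of triangular $n\times n$ matrices has dimension $2\lfloor n^2/4\rfloor$ \cite{DLNT}, that is, codimension $\lceil n/2\rceil$. So this corank is $\kappa$.
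\end{proof}

\begin{proof}[Proof of Theorem~\ref{open}]
\emph{Independence.} Since $F$ is unipotent and lower triangular, $\Delta_k(T-wF)=\Delta_k(L-wI)$ with $L=TF^{-1}\in\bH$. So the degree is at most $e_k$ for every $\alpha$. For $\alpha=0$, Lemma~\ref{indep} gives a point where the degrees equal $e_k$ and the $\sum e_k$ normalized coefficients are independent. By continuity the same holds for $t\alpha$ with small $t$, and by \eqref{scale} it holds for $\alpha$. In particular, for generic $T$ all roots of the $m$ polynomials are simple and distinct from one another.

\emph{Involutivity.} Let $w(T)$ be a root of $\Delta_k(T-wF)$, and put $M=T-wF$, $X=\nabla\Delta_k(M)$. The gradient of $w(T)$ is proportional to $X$. The zero set of $\Delta_k$ is invariant under left and right multiplication by lower triangular matrices. Hence $MX$ and $XM$ are orthogonal to $\g_{\ge0}$, so they lie in $\g_{>0}$. In \eqref{Pi}, taken at the point $M$, this gives $2C_1=MX$ and $2C_2=XM$. Therefore
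\[
(\Pi_T-w\Pi^F_T)(X,\cdot)=\Pi_M(X,\cdot)=0 .
\]
For two roots $w\ne w'$, the bracket of $w(T)$ and $w'(T)$ thus vanishes at $T$ for two different members of the pencil, hence for all. (This last step is the standard argument for eigenvalues of a Poisson pencil; see \cite{I1}.)

\emph{Completeness.} Let $\kappa'$ be the generic corank of a bracket of the pencil. By Lemma~\ref{deg}, inequality \eqref{ineq}, and Lemmas~\ref{rank} and \ref{cork},
\[
\dim\bT_{m+1}+\kappa=2\sum d_k\le2\sum e_k\le\dim\bT_{m+1}+\kappa'\le\dim\bT_{m+1}+\kappa .
\]
So $e_k=d_k$ for all $k$, $\kappa'=\kappa$, and the set is complete.
\end{proof}

\section{Example: the three-field lattice}\label{s:exa}

Let $m=2$, $a_k=a_k^{(1)}$, $c_k=a_k^{(2)}$, and put
\[
\gamma_k=\alpha_k\alpha_{k+1}c_k,\qquad
\xi_k=b_k+\alpha_ka_k+\alpha_{k-1}a_{k-1}+\gamma_k+\gamma_{k-1}+\gamma_{k-2}.
\]
Then $h_1=\sum(b_k+\alpha_ka_k+\gamma_k)$ and $\rP_0(X_1)=\diag(\xi_k)$. The first flow \eqref{Lax} reads
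\begin{align*}
\dot b_k&=(1+\alpha_kb_k)(a_k+\alpha_{k+1}c_k)-(1+\alpha_{k-1}b_k)(a_{k-1}+\alpha_{k-2}c_{k-2}),\\
\dot a_k&=a_k(\xi_{k+1}-\xi_k+\gamma_k-\gamma_{k-1})+c_k(1+\alpha_{k+1}b_{k+1})-c_{k-1}(1+\alpha_{k-1}b_k),\\
\dot c_k&=c_k(\xi_{k+2}-\xi_k).
\end{align*}
For equal $\alpha_k$ this is the flow displayed at the end of \cite[Sect.~12]{S}, except that the term $\alpha c_k(a_{k+1}-a_k)$ of the last equation is missing there.

For open ends, Theorem~\ref{open} adds $d_1=\lfloor(N-1)/2\rfloor$ integrals to the $N$ spectral invariants. For $N=4$ the phase space has dimension $9$, the corank is $1$, and the fifth integral is
\[
I_{1,1}=\frac{a_1a_2a_3-a_1b_3c_2-a_3b_2c_1+c_1c_2}{a_1c_2+a_3c_1+\alpha_2c_1c_2}.
\]

\section{Conclusions}\label{s:con}

The quadratic bracket survives the relativistic deformation because its Poisson tensor vanishes at $F$. It vanishes at every bidiagonal matrix, and Theorem~\ref{class} shows that essentially no other constant matrix can be used. The resulting hierarchies have arbitrary site-dependent parameters and are completely integrable for the whole Poisson pencil, under both boundary conditions.

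Two cases are not covered. On a fixed open-end phase space, and on the periodic ones with $m=1,2$, we have classified only triangular $F$. Also, Theorem~\ref{exist} allows bidiagonal $F$ with zeros on the diagonal, and for these we have not proved completeness.

\end{document}
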